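\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dobs}{d_{\mathrm{obs}}}
\newcommand{\dconc}{d_{\mathrm{conc}}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
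\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Almost rigidity for the spectral gap on $\RCD(K,\infty)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a stability version of the Gaussian splitting theorem of Gigli--Ketterer--Kuwada--Ohta.
If the first $k$ nonzero eigenvalues of an $\RCD(1,\infty)$-space exceed $1$ by a total amount $\delta$,
then the space is within $C\sqrt{\delta}$ of a product with the $k$-dimensional Gaussian space,
in the $L^1$-version of Gromov's observable distance.
The constant $C$ is universal and the exponent is optimal.
For the box distance even qualitative stability fails.
The proof uses an almost isometric rotation which exchanges the eigenfunctions
with the coordinates of an auxiliary Gaussian space.
\end{abstract}
\tableofcontents

\section{Introduction}

A rigidity theorem under a lower Ricci curvature bound usually comes with an almost rigidity theorem.
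When the dimension is bounded, the latter follows from the compactness of the class of $\RCD(K,N)$-spaces.
The class of $\RCD(K,\infty)$-spaces is not compact, even for $K>0$.
In this article we prove almost rigidity for the spectral gap in this class by a direct argument,
with the optimal exponent.

We scale to $K=1$ and normalize the measure to have mass one.
The spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of $-\Delta$
on an $\RCD(1,\infty)$-space $(X,d,\fm)$ is discrete, and $\lambda_1\ge1$.
Gigli--Ketterer--Kuwada--Ohta \cite[Theorem~1.1]{GKKO}, extending Cheng--Zhou \cite{CZ},
proved that $\lambda_k=1$ forces $X$ to be a product $Y\times\Gamma^k$.
Here $\Gamma^k=(\R^k,|\cdot|,\gamma)$ is the standard Gaussian space,
products carry the $L^2$-product distance and the product measure,
and the Gaussian coordinates are eigenfunctions.
The obstacle to almost rigidity is discussed in \cite[Remark~6.1(b)]{GKKO}.
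Bertrand--Fathi \cite[\S1]{BF} ask for an approximate splitting at the level of the metric.

By an \emph{mm-space} we mean a complete separable metric space with a Borel probability measure,
and $\Lip_1(X)$ is its set of $1$-Lipschitz functions.
Given a coupling $\pi$ of the measures of $X$ and $X'$,
we can view $\Lip_1(X)$ and $\Lip_1(X')$ as subsets of $L^1(\pi)$.
Let $\dobs(X,X')$ be the infimum over $\pi$ of their Hausdorff distance.
Using the Ky Fan metric instead of the $L^1$-norm gives Gromov's \emph{observable distance} $\dconc$
(\cite{Gr,Sh,Na}), and $\dconc\le\sqrt{\dobs}$ by Markov's inequality.

\begin{theorem}\label{th:main}
There is a universal constant $C$ with the following property.
Let $(X,d,\fm)$ be an $\RCD(1,\infty)$-space with $\fm(X)=1$,
let $u=(u_1,\dots,u_k)$ be orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$, and assume
\[ \delta:=\sum_{i=1}^k(\lambda_i-1)\le\frac14. \]
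Then there are an mm-space $(Y,d_Y,\fm_Y)$ and a coupling $\pi$ of $\fm$ and $\fm_Y\otimes\gamma$ such that:
\begin{enumerate}[{\rm (i)}]
\item Every $1$-Lipschitz function on one of the spaces $X$, $Y\times\Gamma^k$
is within $C\sqrt\delta$ in $L^1(\pi)$ of a $1$-Lipschitz function on the other. In particular,
\[ \dobs(X,Y\times\Gamma^k)\le C\sqrt{\delta},\qquad \dconc(X,Y\times\Gamma^k)\le C\delta^{1/4}. \]
\item The coordinate $t$ of $\Gamma^k$ satisfies $\|u-t\|_{L^2(\pi)}\le C\sqrt\delta$.
\end{enumerate}
\end{theorem}

The constant depends neither on a dimension nor on $k$.
The case $\delta=0$ is the theorem of \cite{GKKO}, so we shall assume $\delta>0$.
Conversely, closeness to some $Y\times\Gamma^k$ implies that $\lambda_k$ is close to $1$
(Remark~\ref{rm:final}(a)).
In one respect we obtain less than in the rigid case: for $\delta>0$ we do not prove that $Y$ is an $\RCD$-space.

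Our second result shows that the exponent of the bound on $\dobs$ cannot be raised.
It also shows that we cannot use Gromov's box distance $\square$,
which metrizes the measured Gromov convergence considered in \cite{GKKO}.

\begin{theorem}\label{th:opt}
In the following, the infima run over all mm-spaces $Y$.
\begin{enumerate}[{\rm (i)}]
\item For small $b>0$ there is a weighted Euclidean plane $X_b$ satisfying $\RCD(1,\infty)$, with
$\lambda_1-1\le Cb^2$ and $\inf_Y\dobs(X_b,Y\times\Gamma^1)\ge b\,|\log b|^{-C}$.
\item There are complete weighted Riemannian manifolds $X_j$ with $\Ric_\infty\ge1$ and $\lambda_1(X_j)\to1$
such that $\liminf_{j\to\infty}\inf_Y\square(X_j,Y\times\Gamma^1)>0$.
\end{enumerate}
\end{theorem}

To our knowledge, dimension-free almost splitting was previously known only for measures
$\e^{-V}dx$ on $\R^n$ with $\Hess V\ge1$.
There, improving on De Philippis--Figalli \cite{DF}, Courtade--Fathi \cite{CF} showed that $\lambda_k\le1+\ve$
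places the measure within $W_1$-distance $Ck^{3/2}\sqrt\ve$ of a product with a Gaussian factor.
This implies closeness in $\square$, so by Theorem~\ref{th:opt}(ii) it does not extend to manifolds.
Theorem~\ref{th:main} gives the bound $C\sqrt{k\ve}$ for $\dobs$ on all $\RCD(1,\infty)$-spaces,
and Theorem~\ref{th:opt}(i) shows that the power of $\ve$ in \cite{CF} is optimal as well.
On $\RCD(1,\infty)$-spaces, Bertrand--Fathi \cite{BF} proved that the law of a first eigenfunction is close to Gaussian,
and obtained consequences for the spectrum and the observable diameter.
Sharper estimates for the laws of eigenfunctions and of almost extremal functions are due to
Fathi--Gentil--Serres \cite{FGS} and Fathi--Violo \cite{FV}.
These results do not produce a complementary factor. The new content of Theorem~\ref{th:main} is thus (i).

The proof in \cite{GKKO} rests on $\Hess u=0$, which makes the gradient flow of $u$ isometric.
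We only know that $\Hess u$ is small in $L^2$, and this does not control the distance between two given points.
We work instead on $X\times\Gamma^k$, where a measure-preserving flow rotates $u$ into the auxiliary coordinates.
This flow almost preserves the set of $1$-Lipschitz functions and provides the coupling $\pi$.
The main difficulty is to define $d_Y$.
Since $\Lip_1(Y)$ is closed under arbitrary suprema, integral estimates for individual functions are not enough.
We need pointwise gradient bounds with one error term common to all functions.
We get them by adding noise to the flow, and we keep the rate $\sqrt\delta$ by clipping at five levels of noise.

Section~\ref{sc:prel} collects the tools we use.
Section~\ref{sc:lip} deals with approximation by $1$-Lipschitz functions.
We construct the rotation in Section~\ref{sc:rot}, smooth it in Section~\ref{sc:smooth},
and build $Y$ in Section~\ref{sc:final}.
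Section~\ref{sc:opt} contains the proof of Theorem~\ref{th:opt} and some remarks.

\section{Preliminaries for $\RCD$-spaces}\label{sc:prel}

Constants $C$ are universal, and $A\lesssim B$ means $A\le CB$.
Tensors and matrices carry the Hilbert--Schmidt norm.
Let $(M,d,\mu)$ be an $\RCD(1,\infty)$-space with $\mu(M)=1$ and full support.
Integrals and norms refer to $\mu$, and $P_r$ is the heat semigroup.
We use the following standard facts (\cite{AGS1,AGS2,Sa,Gi,GMS}; see also \cite[\S2]{GKKO}).

\begin{enumerate}[(P1)]
\item The Poincar\'e and logarithmic Sobolev inequalities hold with constant $1$.
Hence eigenfunctions lie in $L^p$ for all $p<\infty$,
and $\mu(|f-\int f|>r)\le2\e^{-r^2/2}$ for $f\in\Lip_1(M)$.
The embedding $W^{1,2}\subset L^2$ is compact.
A function $f\in W^{1,2}$ has a $1$-Lipschitz representative if and only if $|\nabla f|\le1$.

\item $|\nabla P_rf|\le\e^{-r}P_r|\nabla f|$ and $2r|\nabla P_rf|^2\le P_r(f^2)$.

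\item Every $f\in D(\Delta)$ has a Hessian, with $\|\Hess f\|_2\le\|\Delta f\|_2$.
If $f,g\in D(\Delta)$ are Lipschitz, then $\la\nabla f,\nabla g\ra\in W^{1,2}$,
with differential $\Hess f(\nabla g,\cdot)+\Hess g(\nabla f,\cdot)$.
A \emph{test function} is a bounded Lipschitz $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$.
For such $f$ and $0\le\rho\in W^{1,2}\cap L^\infty$, the improved Bochner inequality reads
\begin{equation}\label{eq:Boch}
B(f;\rho):=-\int\Big(\tfrac12\la\nabla\rho,\nabla|\nabla f|^2\ra+\rho\la\nabla f,\nabla(\Delta+1)f\ra\Big)
\ge\int\rho\,|\!\Hess f|^2.
\end{equation}
In particular, $B$ is a nonnegative quadratic form in $f$ and is monotone in $\rho$.

\item A product of $\RCD(1,\infty)$-spaces is $\RCD(1,\infty)$,
and there $|\nabla f|^2$ is the sum of the squares of the two partial gradients.

\item Let $Z=\sum_jg_j\nabla f_j$ be a finite sum built from test functions, with $\Div Z=0$.
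Its symmetric derivative is $S=\sum_j(dg_j\odot df_j+g_j\Hess f_j)\in L^2$,
where $\odot$ is the symmetrized tensor product. For test functions $f$,
\begin{equation}\label{eq:S}
\la\nabla f,\nabla(Zf)\ra=S(\nabla f,\nabla f)+\tfrac12Z|\nabla f|^2.
\end{equation}
By Ambrosio--Trevisan \cite[Theorems~5.4, 8.3]{AT}, $Z$ has a regular Lagrangian flow $(R_\theta)_{\theta\in\R}$,
which preserves $\mu$.
The operators $U_\theta f:=f\circ R_\theta$ form a strongly continuous unitary group on $L^2$,
and $\partial_\theta U_\theta f=U_\theta Zf$ for $f\in W^{1,2}$.
\end{enumerate}

We also use the Gaussian inequality $\|f-\int f\,d\gamma\|_{L^1(\gamma)}\lesssim\|\nabla f\|_{L^1(\gamma)}$,
whose constant does not depend on $k$ (\cite{Pi}).

\section{First step: Approximation by $1$-Lipschitz functions}\label{sc:lip}

In this section $M$, $Z$ and $S$ are as in Section~\ref{sc:prel}. We prove two statements.

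\begin{proposition}[Distance to $\Lip_1$]\label{pr:LP}
For $g\in W^{1,2}$ we have $\dist_{L^1}(g,\Lip_1(M))\lesssim\|(|\nabla g|-1)_+\|_{8/7}$.
\end{proposition}

\begin{proposition}[The flow almost preserves $\Lip_1$]\label{pr:flow}
For $f\in\Lip_1(M)$ there is a Lipschitz curve $[0,\pi/2]\ni\theta\mapsto F_\theta\in L^2$ with
\[ F_0=f,\qquad F_\theta\in\Lip_1(M),\qquad \partial_\theta F_\theta=ZF_\theta+h_\theta,\qquad\|h_\theta\|_2\le\|S\|_2. \]
In particular, $\|F_\theta-U_\theta f\|_2\le\theta\|S\|_2$.
\end{proposition}

Both follow by duality from an integral estimate for the flux of an $L^1$-transport problem,
in the spirit of De Pascale--Evans--Pratelli \cite{DEP}.
For $h\in L^\infty$ with $\int h=0$, put $W(h):=\sup_{f\in\Lip_1(M)}\int hf$.
Given $\Lambda>1$, fix a smooth nondecreasing function $a$
which equals $1/\Lambda$ on $[0,1]$ and $\Lambda$ on $[1+1/\Lambda,\infty)$. Set
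\[ \cE(p):=\frac12\int_M\int_0^{|\nabla p|^2}a(r)\,dr\,d\mu,\qquad
W_\Lambda(h):=\max_{p\in W^{1,2}}\Big\{\int hp-\cE(p)\Big\}. \]
By convexity and the Poincar\'e inequality there is a maximizer $p$ with mean zero.
The vector field $V:=a(|\nabla p|^2)\nabla p$ satisfies $-\Div V=h$, and
\begin{equation}\label{eq:pV}
|\nabla p|\le1+\Lambda^{-1}+\Lambda^{-1}|V|.
\end{equation}

\begin{lemma}[Flux estimates]\label{lm:flux}
\begin{enumerate}[{\rm (i)}]
\item $\|V\|_{2j+2}\le(1+j/2)^{1/2}\|h\|_{2j+2}$ for $j=0,1,2,\dots$.
\item As $\Lambda\to\infty$, we have $W_\Lambda(h)\to W(h)$ and $\limsup\|V\|_1\le W(h)$.
\item $|\int hZp|\le\int|S||V||\nabla p|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show $p\in D(\Delta)$ by the argument of Brezis--Stampacchia \cite{BS}.
The functional $\cE(p)-\|\nabla p\|_2^2/(2\Lambda)$ is the integral of a convex nondecreasing function of $|\nabla p|$.
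By (P2) it does not increase under $P_r$.
The spectral theorem and the maximality of $p$ therefore give
\[ r^{-1}\|p-P_rp\|_2^2\le\|\nabla p\|_2^2-\|\nabla P_rp\|_2^2\le2\Lambda\int h(p-P_rp). \]
Thus $\|p-P_rp\|_2=O(r)$, and $p\in D(\Delta)$.
Applying $P_{1/n}$ to sufficiently high truncations of $p$,
we obtain test functions $p_n\to p$ in $D(\Delta)$ with $|\nabla p_n|\le P_{1/n}|\nabla p|$.
The corresponding fields $V_n$ converge to $V$ in $L^2$. Since $a'$ has compact support, also
\[ \Div V_n=a\Delta p_n+2a'\Hess p_n(\nabla p_n,\nabla p_n)\longrightarrow\Div V\quad\text{in }L^2. \]

(i) Suppose for the moment that $p$ is an arbitrary test function.
Put $y=|\nabla p|^2$ and $v=|V|^2=a(y)^2y$, and let $\psi(v)=(Nv/(N+v))^j$ with $N>0$.
We regard $a$, $v$ and $\Psi=\psi(v)$ as nondecreasing functions of $y$.
The Leibniz rule and the definition of $B$ give
\[ \int\Div V\,\Div(\Psi V)=B(p;a^2\Psi)
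+\int\Big(\Psi v+\tfrac12(a^2\Psi)'|\nabla y|^2+a'(a\Psi)'\la\nabla y,\nabla p\ra^2\Big). \]
Let $\xi=\la\nabla y,\nabla p\ra/|\nabla p|$, and $\xi=0$ where $\nabla p=0$.
The last two terms of the integrand add up to at least
$(\frac12a^2+aa'y)\Psi'\xi^2=\frac12\psi'(v)(v'\xi)^2$. On the other hand,
\begin{align*}
\Div V\,\Div(\Psi V)&=\psi(v)(\Div V)^2+\psi'(v)\sqrt v\,v'\xi\,\Div V\\
&\le\big(\psi(v)+\tfrac12v\psi'(v)\big)(\Div V)^2+\tfrac12\psi'(v)(v'\xi)^2.
\end{align*}
Since $B\ge0$ and $v\psi'\le j\psi$, we obtain $\int\psi(v)v\le(1+j/2)\int\psi(v)(\Div V)^2$.
As $\psi$ is bounded, this inequality passes from $p_n$ to the maximizer $p$.
Now use H\"older's inequality and $\psi(v)\le v^j$, and let $N\to\infty$.

(ii) By (i) and \eqref{eq:pV}, the maximizers are bounded in $W^{1,2}$,
and their weak limits as $\Lambda\to\infty$ are $1$-Lipschitz.
Hence $\limsup\int hp\le W(h)$. The claims follow from
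\[ W(h)-\frac1{2\Lambda}\le W_\Lambda(h)\le\int hp,\qquad
\|V\|_1\le\frac1\Lambda+\int\la V,\nabla p\ra=\frac1\Lambda+\int hp. \]

(iii) By \eqref{eq:S},
\[ -\int\Div V_n\,Zp_n=\int a(|\nabla p_n|^2)\,S(\nabla p_n,\nabla p_n), \]
because $a(|\nabla p_n|^2)Z|\nabla p_n|^2$ is the $Z$-derivative of a Sobolev function and has integral zero.
By (i) we have $|\nabla p|\in L^4$.
So $|V_n||\nabla p_n|$ is bounded in $L^2$ and converges weakly to $|V||\nabla p|$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:LP}]
By the Hahn--Banach theorem, the distance is the supremum of $\int hg-W(h)$
over $h$ with $|h|\le1$ and $\int h=0$. We have
$\int hg=\int\la V,\nabla g\ra\le\|V\|_1+\|V\|_8\|(|\nabla g|-1)_+\|_{8/7}$.
Apply Lemma~\ref{lm:flux}(i), (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:flow}]
For fixed $p\in W^{1,2}$, the function $\theta\mapsto\int(U_{-\theta}h)p$ has derivative $\int(U_{-\theta}h)Zp$.
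The maximizers for $U_{-\theta}h$ are bounded in $W^{1,2}$, so $\theta\mapsto W_\Lambda(U_{-\theta}h)$ is Lipschitz.
Where it is differentiable, its derivative is $\int(U_{-\theta}h)Zp$ with $p$ the maximizer.
By Lemma~\ref{lm:flux} and \eqref{eq:pV}, this is at most
$\|S\|_2\big((1+\Lambda^{-1})\|h\|_2+2\Lambda^{-1}\|h\|_4^2\big)$.
Letting $\Lambda\to\infty$, we find for $f\in\Lip_1(M)$ and $\theta\ge0$
\[ \int hU_\theta f\le W(U_{-\theta}h)\le W(h)+\theta\|S\|_2\|h\|_2. \]
Bounded $h$ are dense and $W$ is $L^2$-continuous.
Hence $\dist_{L^2}(U_\theta f,\Lip_1(M))\le\theta\|S\|_2$ by duality.

We now use Moreau's catching-up scheme \cite{Mo}.
For a step $\ve>0$, let $f_0=f$ and let $f_{j+1}$ be the $L^2$-projection of $U_\ve f_j$ onto $\Lip_1(M)$.
The polygonal curves through the points $U_{-j\ve}f_j$ are $\|S\|_2$-Lipschitz in $L^2$.
Along a sequence $\ve\to0$ they converge, weakly at each time, to an $\|S\|_2$-Lipschitz curve $g_\theta$.
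Then $F_\theta:=U_\theta g_\theta$ lies in the weakly closed set $\Lip_1(M)$.
Since $Z$ is bounded, $F_\theta$ is a Lipschitz curve, and the equation holds with $h_\theta=U_\theta\partial_\theta g_\theta$.
\end{proof}

\section{Second step: An almost isometric rotation}\label{sc:rot}

Let $X$, $u$ and $\delta>0$ be as in Theorem~\ref{th:main}, and put $\ve_i=\lambda_i-1$.
From now on $M=X\times\Gamma^k$ and $\mu=\fm\otimes\gamma$, with points $z=(x,s)$.
We would like to use the divergence free vector field $\sum_i(\lambda_iu_i\nabla s_i-s_i\nabla u_i)$.
For $\delta=0$ it generates the rotation in the proof of the Maurey--Pisier inequality \cite{Pi}.
As it is unbounded, we regularize it.

Fix $0\le\zeta\in C_c^\infty((1,2))$, $\zeta\not\equiv0$.
For an eigenfunction $f$ with eigenvalue $\lambda$ and a large number $N$, set
\[ \tilde f:=\Big(\int\e^{-\lambda r}\zeta(r)\,dr\Big)^{-1}\int P_r\big((-N)\vee f\wedge N\big)\zeta(r)\,dr. \]
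Integrating by parts in $r$ and using (P1), (P2), we see that every $\Delta^j\tilde f$ is a test function,
and that $\Delta^j\tilde f\to\Delta^jf$ and $\nabla\Delta^j\tilde f\to\nabla\Delta^jf$ in each $L^p$, $p<\infty$, as $N\to\infty$.
We apply this to $u_i$ and $s_i$.
Note that $\ts_i$ is an odd function of $s_i$ alone, with derivative $\ts_i'\in[0,1]$. Define
\begin{gather*}
Z:=\sum_i(\Delta\ts_i\nabla\tu_i-\Delta\tu_i\nabla\ts_i),\qquad
\sG:=(\la\nabla\tu_i,\nabla\tu_j\ra)_{i,j},\\
\phi_\theta:=\ts\cos\theta+\tu\sin\theta,\qquad e_\theta:=\partial_\theta\phi_\theta-Z\phi_\theta,\qquad
\cB(\rho):=\sum_i\big(B(\ts_i;\rho)+B(\tu_i;\rho)\big).
\end{gather*}
The maps $\phi_\theta$ and $e_\theta$ take values in $\R^k$.
We have $\Div Z=0$, and we let $S$, $R_\theta$, $U_\theta$ be as in (P5).

\begin{lemma}[Error terms]\label{lm:rot}
For $N$ large enough, $\|\Delta\ts_i\|_2\le2$ and each of the following is $\lesssim\delta$, uniformly in $\theta$:
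\begin{gather*}
\|\ts-s\|_2^2,\quad\|\tu-u\|_2^2,\quad\textstyle\sum_i\|1-\ts_i'\|_2^2,\quad
\|(\Delta+1)\phi_\theta\|_{W^{1,2}}^2,\quad\cB(1),\\
\|\sG-I\|_{W^{1,2}}^2,\quad\|e_\theta\|_{W^{1,2}}^2,\quad\|S\|_2^2.
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows by letting $N\to\infty$, since $B(\tu_i;1)\to\lambda_i\ve_i$ and $B(\ts_i;1)\to0$.

By (P2), the Gram matrix of the gradients of $P_r\tu$ is at most $\e^{-2r}P_r\sG$, with equality at $r=0$.
Pair this matrix inequality with $\sG\ge0$, integrate, and differentiate at $r=0$. We get
\[ \|\nabla\sG\|_2^2\le-2\sum_{i,j}\int\sG_{ij}\la\nabla\tu_i,\nabla(\Delta+1)\tu_j\ra. \]
Let $\mathcal V=\sum_{i,j}\Var\la\nabla u_i,\nabla u_j\ra$.
The mean of $\la\nabla u_i,\nabla u_j\ra$ is $\lambda_i$ for $i=j$ and $0$ otherwise.
Together with the Poincar\'e inequality this gives
\[ \mathcal V\le\limsup_{N\to\infty}\|\nabla\sG\|_2^2\le2\sum_j\ve_j\lambda_j^2+2\delta\mathcal V. \]
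As $\delta\le1/4$, we obtain $\mathcal V\lesssim\delta$ and the bound on $\sG-I$.
The same argument on $\Gamma^1$ shows that $(\ts_i')^2\to1$ in $W^{1,2}$.

Next, $e_\theta=e_0\cos\theta+e_{\pi/2}\sin\theta$, where
\[ e_{0,i}=(\Delta+1)\tu_i+\big((\ts_i')^2-1\big)\Delta\tu_i,\qquad
e_{\pi/2}=-(\Delta+1)\ts-(\sG-I)\Delta\ts. \]
In each product one factor depends only on $x$ and the other only on $s$.
Moreover, the functions $\Delta\ts_i$ are mutually orthogonal, and so are their gradients.
Hence $\|(\sG-I)\Delta\ts\|_{W^{1,2}}\lesssim\|\sG-I\|_{W^{1,2}}$, and the bound on $e_\theta$ follows.

Finally,
\[ S=\sum_i\big(d\Delta\ts_i\odot d\tu_i-d\Delta\tu_i\odot d\ts_i\big)
+\sum_i\Delta\ts_i\Hess\tu_i-\sum_i\Delta\tu_i\Hess\ts_i. \]
The first sum tends in $L^2$ to $\sum_i\ve_i\,du_i\odot ds_i$, whose squared norm is at most $\sum_i\ve_i^2\lambda_i$.
The terms of the second sum are orthogonal in $L^2$, by the reflections $s_i\mapsto-s_i$.
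By \eqref{eq:Boch} their squared norms are at most
$B(\tu_i;(\Delta\ts_i)^2)=\|\Delta\ts_i\|_2^2B(\tu_i;1)$.
In the same way each term of the third sum tends to $0$.
\end{proof}

We fix such an $N$ and write $R=R_{\pi/2}$, $U=U_{\pi/2}$.
The $\theta$-derivative of $\phi_\theta\circ R_{\pi/2-\theta}$ is $e_\theta\circ R_{\pi/2-\theta}$. Therefore
\begin{equation}\label{eq:coord}
\|u-s\circ R\|_2\lesssim\sqrt\delta.
\end{equation}
If $\delta$ is bounded below, this already proves Theorem~\ref{th:main}.
Indeed, take for $Y$ a point and for $\pi$ the law of $(x,s\circ R)$,
and note that every $1$-Lipschitz function is within $1$ of a constant.
So we assume from now on that $\delta$ is smaller than a suitable universal constant.

For $f\in W^{1,2}(M)$ we introduce the $\R^k$-valued derivatives
\[ Df:=(\la\nabla f,\nabla\tu_i\ra)_i,\qquad D_0f:=(\la\nabla f,\nabla\ts_i\ra)_i=(\ts_i'\,\partial_{s_i}f)_i. \]
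We also put $\Theta:=2+|\sG-I|$, a bounded function of $x$ alone.
If $g$ depends only on $x$, then $Zg=\Delta\ts\cdot Dg$, and the orthogonality of the $\Delta\ts_i$ gives
\begin{equation}\label{eq:inv}
\|Ug-g\|_1\le\tfrac\pi2\|Zg\|_1\le\pi\|Dg\|_1.
\end{equation}

\section{Third step: Smoothing the rotation}\label{sc:smooth}

We now replace $U$ by a nonlinear operator $T$ which obeys pointwise gradient bounds.

\subsection{Adding noise}

Let $0<\sigma\le1$. Since $Z$ is bounded and divergence free,
$\sigma\Delta+Z$ with domain $D(\Delta)$ generates an analytic semigroup $Q_\theta$ on $L^2$.
It is Markovian and preserves $\mu$, and its adjoint $Q_\theta^*$ corresponds to $-Z$.
Write $Q=Q_{\pi/2}$ and let $Q(z,\cdot)$ be a Borel kernel for it.

If $g$ is a test function, then so is $F_\theta=Q_\theta g$ for $\theta>0$.
To see this, solve Duhamel's equation
$F_\theta=P_{\sigma\theta}g+\int_0^\theta P_{\sigma(\theta-r)}ZF_r\,dr$
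by iteration in the bounded Lipschitz functions, using (P2).
Thus $|\nabla F_\theta|$ is bounded locally uniformly in $\theta$.
By analyticity $F$ is of class $C^1$ in $D(\Delta)$ for $\theta>0$,
and $\sigma\Delta F_\theta=\partial_\theta F_\theta-ZF_\theta\in W^{1,2}$ by (P3).

We collect all errors in one function. Put
\[ E:=|S|^2+\sum_{\theta\in\{0,\pi/2\}}\big(|\nabla e_\theta|^2+|\nabla(\Delta+1)\phi_\theta|^2\big). \]
The functional $\cB$ is continuous on $W^{1,2}$,
and $\int_0^{\pi/2}\|Q^*_\theta\rho\|_{W^{1,2}}\,d\theta$ is bounded by a multiple of $\|\rho\|_2$.
So there is $0\le\kappa\in L^2$ with $\int\kappa\rho=\int_0^{\pi/2}\cB(Q_\theta^*\rho)\,d\theta$ for all $\rho$.
By Lemma~\ref{lm:rot},
\begin{equation}\label{eq:J}
J:=\kappa+\int_0^{\pi/2}Q_\theta E\,d\theta\quad\text{satisfies}\quad\|J\|_1\lesssim\delta.
\end{equation}

\begin{proposition}[Pointwise estimates]\label{pr:Q}
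Let $g\in W^{1,2}(M)$ with $|g|\le A$.
Put $v=Q(g^2)-(Qg)^2$ and $q=(Q|\nabla g|^2)^{1/2}$. Then, almost everywhere,
\begin{gather}
v\lesssim\sigma q^2+A^2J,\label{eq:var}\\
|\nabla Qg|\le Q|\nabla g|+(Jv/\sigma)^{1/2}\le Q|\nabla g|+\mathsf r,\label{eq:grad}\\
|DQg|\le\Theta\,(Q|D_0g|+\mathsf r),\qquad|D_0Qg|\le2\,(Q|Dg|+\mathsf r),\label{eq:D}
\end{gather}
where $\mathsf r=C\sqrt J\,q+CA\sigma^{-1/2}\min\{J,\sqrt J\}$.
\end{proposition}

\begin{proof}
By approximation with $P_{1/n}g$ we may assume that $g$ is a test function.
Put $F_\theta=Q_\theta g$ and $\hat F_\theta=\e^{\sigma\theta}F_\theta$. As usual (\cite{BGL}),
\begin{equation}\label{eq:vid}
v_\theta:=Q_\theta(g^2)-F_\theta^2=2\sigma\int_0^\theta Q_{\theta-r}|\nabla F_r|^2\,dr.
\end{equation}

Let $f_\theta$ be one of the curves of test functions considered below,
and put $\eta_\theta=(\partial_\theta-Z-\sigma(\Delta+1))f_\theta$.
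For $\ell>0$ let $\mathsf N(\xi)=(|\xi|^2+\ell^2)^{1/2}$, and abbreviate $\mathsf N=\mathsf N(\nabla f_\theta)$.
Let $\rho_\theta=Q^*_{\theta_1-\theta}\rho$, where $\theta_1\le\pi/2$ and $\rho\in D(\Delta)$ is bounded and nonnegative.
Integration by parts and \eqref{eq:S} give
\begin{gather}
\frac d{d\theta}\int\mathsf N\rho_\theta
=\int\frac{\rho_\theta}{\mathsf N}\big(\la\nabla f,\nabla\eta\ra+S(\nabla f,\nabla f)\big)-\sigma K(f),\label{eq:key}\\
K(f):=B\Big(f;\frac{\rho_\theta}{\mathsf N}\Big)-\int\rho_\theta\frac{|\nabla|\nabla f|^2|^2}{4\mathsf N^3}.\nonumber
\end{gather}
Since $|\nabla|\nabla f|^2|\le2|\nabla f||\!\Hess f|$, we deduce from \eqref{eq:Boch} that
$0\le K(f)\le\ell^{-1}B(f;\rho_\theta)$.

First take $f=\hat F$, so that $\eta=0$. Integrate \eqref{eq:key} and let $\ell\to0$.
As $\rho$ is arbitrary, we obtain with $I_\theta=\int_0^\theta Q_{\theta-r}|S|^2\,dr$
\[ |\nabla F_\theta|\le Q_\theta|\nabla g|+\int_0^\theta Q_{\theta-r}(|S||\nabla F_r|)\,dr
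\le Q_\theta|\nabla g|+\Big(\frac{I_\theta v_\theta}{2\sigma}\Big)^{1/2}. \]
This gives the first inequality in \eqref{eq:grad}.
Since $v_\theta\le A^2$, it also gives $|\nabla F_\theta|^2\le2Q_\theta|\nabla g|^2+A^2I_\theta/\sigma$.
Inserting this into \eqref{eq:vid} and using $Q_{\pi/2-\theta}I_\theta\le J$, we get \eqref{eq:var}.
The second inequality in \eqref{eq:grad} follows from \eqref{eq:var} where $J\le1$, and from $v\le A^2$ elsewhere.

Next let $\omega\in\{0,\pi/2\}$, let $c\in\R^k$ be a unit vector, and put $\varphi_\theta=c\cdot\phi_{\omega+\theta}$.
We apply \eqref{eq:key} with $\theta_1=\pi/2$ to $f=\hat F+\ell\varphi$ and to $f=\ell\varphi$, and subtract.
Both have the same $\eta$, which satisfies $|\nabla\eta|\lesssim\ell\sqrt E$.
The map $\xi/\mathsf N(\xi)$ is $\ell^{-1}$-Lipschitz, and $S(\xi,\xi)/\mathsf N(\xi)$ is $3|S|$-Lipschitz.
Moreover, $K(\ell\varphi)\le\ell B(\varphi;\rho_\theta)\le\ell\cB(\rho_\theta)$.
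Hence $\Psi_\theta:=\mathsf N(\nabla\hat F_\theta+\ell\nabla\varphi_\theta)-\mathsf N(\ell\nabla\varphi_\theta)$ satisfies
\[ \frac d{d\theta}\int\Psi_\theta\rho_\theta\le C\int\rho_\theta\sqrt E\,|\nabla F_\theta|+\sigma\ell\cB(\rho_\theta). \]
By the Cauchy--Schwarz inequality and \eqref{eq:vid},
\[ \Psi_{\pi/2}\le Q\Psi_0+C(Jv/\sigma)^{1/2}+\sigma\ell J. \]
Since $0\le\Hess\mathsf N\le\ell^{-1}$, we have
\[ \Psi_{\pi/2}\ge\frac{\la\nabla\hat F_{\pi/2},\nabla\varphi_{\pi/2}\ra}{(1+|\nabla\varphi_{\pi/2}|^2)^{1/2}},\qquad
\Psi_0\le|\la\nabla g,\nabla\varphi_0\ra|+\frac{|\nabla g|^2}{2\ell}. \]
For $\omega=0$ we have $(\varphi_0,\varphi_{\pi/2})=(c\cdot\ts,c\cdot\tu)$, and the square root is at most $\Theta$.
For $\omega=\pi/2$ we have $(\varphi_0,\varphi_{\pi/2})=(c\cdot\tu,-c\cdot\ts)$, and it is at most $2$.
Optimize pointwise over countable dense sets of $c$ and $\ell$.
Since $\inf_\ell(q^2/(2\ell)+\sigma\ell J)=(2\sigma J)^{1/2}q$, we obtain \eqref{eq:D}.
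\end{proof}

\subsection{Clipping}

To approximate $U$ within $\sqrt\delta$ we need $\sigma\le\delta$.
For such $\sigma$, the last term of $\mathsf r$ is small enough for our purpose only if $A$ is small.
We therefore clip $g$ around the value predicted with a larger noise,
a device similar to centered clipping in robust estimation \cite{KHJ}.

Put $\sigma_j=\delta^{j/5}$ and $A_j=\delta^{-1/40}\sqrt{\sigma_j}$ for $0\le j\le5$,
so that $A_{j-1}/\sqrt{\sigma_j}=\delta^{-1/8}$.
Let $Q^j$ and $J_j$ correspond to $\sigma=\sigma_j$.
Fix a smooth odd function $\tau$ with $\tau(r)=r$ on $[-1,1]$, $0\le\tau'\le1$, $|\tau|\le2$,
and $\tau'$ compactly supported.
Let $\tau_j(r)=A_{j-1}\tau(r/A_{j-1})$. Define $T_0g=0$ and
\[ T_jg(z):=T_{j-1}g(z)+\int\tau_j\big(g(\xi)-T_{j-1}g(z)\big)\,Q^j(z,d\xi),\qquad T:=T_5. \]
We associate with $g$ the sub-probability kernels $\nu_0=0$ and
\[ \nu_j(z,d\xi):=\tau_j'\big(g(\xi)-T_{j-1}g(z)\big)Q^j(z,d\xi)+p_j(z)\nu_{j-1}(z,d\xi), \]
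where $1-p_j(z)$ is the mass of the first term. Then $\nu:=\nu_5\le\sum_jQ^j$.
If $g_t$ depends smoothly on a parameter $t$, with bounded derivatives, then the chain rule gives
\begin{equation}\label{eq:param}
\partial_tTg_t=\nu(\partial_tg_t),
\end{equation}
with $\nu$ the kernel associated with $g_t$. Finally, for a large universal $C$, put
\[ w_0:=C\sum_{j=1}^5\sqrt{J_j},\qquad\beta:=C\delta^{-1/8}\sum_{j=1}^5\min\{J_j,\sqrt{J_j}\}. \]
These functions do not depend on $g$. By \eqref{eq:J},
\begin{equation}\label{eq:wb}
\|w_0\|_2\lesssim\sqrt\delta,\qquad\|\beta\|_p\lesssim\delta^{1/p-1/8}\quad(1\le p\le2).
\end{equation}

\begin{proposition}[Properties of $T$]\label{pr:T}
\begin{enumerate}[{\rm (i)}]
\item $\|Tg-Tg'\|_1\le5\|g-g'\|_1$.
\item If $g\in W^{1,2}(M)$, then $Tg\in W^{1,2}(M)$ and $\|\nabla Tg\|_2\lesssim1+\|\nabla g\|_2$.
With $q=(\nu|\nabla g|^2)^{1/2}$ we have
\begin{gather*}
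|\nabla Tg|\le q+w_0q+\beta,\\
|DTg|\le\Theta(\nu|D_0g|+w_0q+\beta),\qquad|D_0Tg|\le2(\nu|Dg|+w_0q+\beta).
\end{gather*}
\item If $g\in\Lip_1(M)$, then $\|Tg-Ug\|_1\lesssim\sqrt\delta+\int(|g|-A_0)_+$.
\end{enumerate}
\end{proposition}

By (P1), the integral in (iii) is $\lesssim\sqrt\delta$ when $g$ has mean zero.

\begin{proof}
(i) The expression $c+\tau_j(g-c)$ is $1$-Lipschitz in $c$ and in $g$. So
$|T_jg-T_jg'|\le Q^j|g-g'|+|T_{j-1}g-T_{j-1}g'|$.

(ii) Let $\Xi(z,c)=c+Q^j[\tau_j(g-c)](z)$, so that $T_jg=\Xi(\cdot,T_{j-1}g)$.
The $c$-derivatives of $\Xi$ are bounded, and $\partial_c\Xi=p_j$ at $c=T_{j-1}g$.
For each $c$, Proposition~\ref{pr:Q} applies to $\tau_j(g-c)$ with $A=2A_{j-1}$,
and the resulting bounds are continuous in $c$.
Approximate $\Xi$ by Bernstein polynomials in $c$ on the bounded range of $T_{j-1}g$ and pass to the weak limit.
This shows that $T_jg\in W^{1,2}$ and $\nabla T_jg=\mathsf V+p_j\nabla T_{j-1}g$,
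where $\mathsf V$ obeys the bounds of Proposition~\ref{pr:Q} evaluated at $c=T_{j-1}g(z)$.

In particular $|\mathsf V|\le Q^j|\nabla g|+2\delta^{-1/8}\sqrt{J_j}$, which gives the $L^2$-bound.
The pointwise bounds follow by induction on $j$, with $\nu_j|\nabla g|$ in place of the first $q$.
Indeed, the terms linear in $|\nabla g|$, $|D_0g|$, $|Dg|$ add up exactly by the definition of $\nu_j$.
Both $Q^j[(\tau_j')^2|\nabla g|^2]$ and $p_j^2\nu_{j-1}|\nabla g|^2$ are at most $\nu_j|\nabla g|^2$.
At the end we use $\nu|\nabla g|\le q$.

(iii) By (i) and truncation we may assume $|g|\le A_0$.
Let $F_\theta$ and $h_\theta$ be given by Proposition~\ref{pr:flow} for $g$.
Put $F=F_{\pi/2}$, so that $\|F-Ug\|_2\lesssim\sqrt\delta$.
Let $v_j=Q^j(g^2)-(Q^jg)^2$.

For convex $\Phi$ with bounded $\Phi''$, the difference $H_\theta=Q_\theta g-F_\theta$ satisfies
\begin{align*}
\frac d{d\theta}\int\Phi(H_\theta)
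&=-\sigma\int\Phi''\la\nabla Q_\theta g-\nabla F_\theta,\nabla Q_\theta g\ra-\int\Phi'h_\theta\\
&\le\frac\sigma2\int\Phi''\,(1-|\nabla Q_\theta g|^2)+\int|\Phi'h_\theta|.
\end{align*}
Take $\Phi(r)=r^2$ and $\sigma=\sigma_5=\delta$. Gronwall's lemma and \eqref{eq:vid} give
\begin{equation}\label{eq:fine}
\|Q^5g-F\|_2^2+\|v_5\|_1\lesssim\delta.
\end{equation}
For $1\le j\le4$, take $\sigma=\sigma_j$ and $\Phi(r)=\sqrt\sigma\log(1+\e^{(\pm r-A_j/4)/\sqrt\sigma})$.
Then $|\Phi'|\le1$, $\sigma\Phi''\le\Phi$ and $\Phi(0)\le\exp(-\delta^{-1/40}/4)$. Hence
\begin{equation}\label{eq:tail1}
\int(|Q^jg-F|-A_j/4)_+\lesssim\sqrt\delta.
\end{equation}
As $\delta$ is small, \eqref{eq:var} gives
$\sqrt{v_j}\le C\sqrt{\sigma_j}+CA_0\sqrt{J_j}\le A_j/4+CA_0^2J_j/A_j$. Thus
\begin{equation}\label{eq:tail2}
\int(\sqrt{v_j}-A_j/4)_+\lesssim\delta A_0^2/A_4=\delta^{23/40}\qquad(1\le j\le4).
\end{equation}

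For real numbers $g,c,F$ we have $|c+\tau_j(g-c)-g|\le(|g-c|-A_{j-1})_+$, and therefore
\[ |c+\tau_j(g-c)-F|\le2|g-F|+(|c-F|-A_{j-1})_+. \]
With $d_j=|T_jg-F|$ and $m_j=\sqrt{v_j}+|Q^jg-F|$, this yields $d_j\le2m_j+(d_{j-1}-A_{j-1})_+$. By iteration,
\[ d_5\le2m_5+\sum_{j=1}^4(2m_j-A_j)_++(|F|-A_0)_+. \]
The last term is at most $|F-Ug|$. Now integrate and use \eqref{eq:fine}--\eqref{eq:tail2}.
\end{proof}

\section{Final step: Construction of the factor}\label{sc:final}

Define a function on $X$ by
\[ w:=\Big(\int w_0^2\,d\gamma(s)\Big)^{1/2}+\delta^{-1/4}\int\beta\,d\gamma(s). \]
By \eqref{eq:wb} and $\|\Theta-2\|_2\lesssim\sqrt\delta$,
\begin{equation}\label{eq:w}
\|w\|_{8/7}\lesssim\sqrt\delta,\qquad\|w\|_2\lesssim1,\qquad\|\Theta w\|_1\lesssim\sqrt\delta.
\end{equation}
We write $(x,t)$ for a point of $M$ when $t$ is to become the coordinate of the Gaussian factor.

\begin{lemma}\label{lm:G}
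For $f\in\Lip_1(X)$ with mean zero there is a bounded Borel function $G$ on $M$
with $\|UG-f\|_1\lesssim\sqrt\delta$ and the following properties.
\begin{enumerate}[{\rm (a)}]
\item The functions $G(x,\cdot)$, $x\in X$, are $C^2$ with uniformly bounded second derivatives
and $|\partial_tG|\le1-\sqrt\delta$. They form a totally bounded set in the supremum norm.
\item For every $t$ we have $G(\cdot,t)\in W^{1,2}(X)$. With $\alpha=(1-|\partial_tG|^2)^{1/2}$,
\[ |\nabla_xG|\le(1+w)\alpha,\qquad|DG|\le\Theta w\alpha\qquad\fm\text{-a.e.} \]
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$ changes $Z$ to $-Z$ and $U$ to $U^{-1}$. Let $T^-$ be the corresponding operator.
Proposition~\ref{pr:flow} provides $F\in\Lip_1(M)$ with $\|F-U^{-1}f\|_2\lesssim\sqrt\delta$.
After mollifying in $t$ and subtracting a constant, we may assume that $F$ has mean zero and is smooth in $t$,
with bounded $t$-derivatives. By (P4), for every $t$,
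\begin{equation}\label{eq:F}
|\nabla_xF|^2+|\partial_tF|^2\le1\qquad\fm\text{-a.e.}
\end{equation}

Let $K=T^-f$. Since $D_0f=0$, Proposition~\ref{pr:T} and \eqref{eq:wb} give
$\|K-F\|_1+\|DK\|_1\lesssim\sqrt\delta$.
Regard $F_t=F(\cdot,t)$ and $K_t=K(\cdot,t)$ as functions on $M$ which do not depend on $s$.
By \eqref{eq:inv},
\[ \int\|UF_t-F_t\|_1\,d\gamma(t)\le\int\big(2\|F_t-K_t\|_1+\pi\|DK_t\|_1\big)\,d\gamma(t)\lesssim\sqrt\delta. \]
Applying Proposition~\ref{pr:T}(iii) to each $F_t$, and (P1) to $F$, we find that
\[ G_1(x,t):=\int TF_t(x,s)\,d\gamma(s)\quad\text{satisfies}\quad\|G_1-F\|_1\lesssim\sqrt\delta. \]
This function is bounded, and $C^2$ in $t$ with bounded derivatives.

Let $\bar\nu$ be the $\gamma$-average in $s$ of the kernel $\nu$ associated with $F_t$.
It has mass at most one, and $\partial_tG_1=\bar\nu(\partial_tF)$ by \eqref{eq:param}.
Hence $|\partial_tG_1|\le1$ and, by \eqref{eq:F},
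\[ \alpha_1^2:=1-|\partial_tG_1|^2\ge\bar\nu|\nabla_xF_t|^2. \]
Average the bounds of Proposition~\ref{pr:T}(ii) in $s$, noting that $D_0F_t=0$.
With $\bar w=(\int w_0^2\,d\gamma)^{1/2}$ and $\bar\beta=\int\beta\,d\gamma$, we get
\[ |\nabla_xG_1|\le(1+\bar w)\alpha_1+\bar\beta,\qquad|DG_1|\le\Theta(\bar w\alpha_1+\bar\beta). \]

Finally put $G(x,t):=(1-\sqrt\delta)G_1(x,\Pi t)$, where $\Pi t=(n\tanh(t_i/n))_i$.
For $n$ large we have $\|G-F\|_1\lesssim\sqrt\delta$.
Property (a) holds by the Arzel\`a--Ascoli theorem, since $\Pi$ has bounded range.
Moreover,
\[ \alpha(x,t)^2\ge\sqrt\delta+(1-\sqrt\delta)^2\alpha_1(x,\Pi t)^2. \]
In particular $\bar\beta\le\delta^{-1/4}\bar\beta\alpha$, and (b) follows.
\end{proof}

Let $\cK$ be the set of $g\in W^{1,2}(X)$ with $|\nabla g|\le1+w$ and $|Dg|\le\Theta w$.
It is convex, closed in $L^2$, and stable under finite maxima and minima.

\begin{lemma}[The distance defined by $G$]\label{lm:dG}
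For $G$ as in Lemma~\ref{lm:G}, put
\[ d_G(x,y)^2:=\sup_{t,t'\in\R^k}\big\{(G(x,t)-G(y,t'))^2-|t-t'|^2\big\}. \]
Then $d_G$ is a totally bounded pseudometric on $X$, and $d_G(\cdot,y)\in\cK$ for every $y\in X$.
\end{lemma}

\begin{proof}
The number $d_G(x,y)$ is the least $r\ge0$ such that
$|G(x,t)-G(y,t')|\le(r^2+|t-t'|^2)^{1/2}$ for all $t,t'$.
For the triangle inequality, divide the segment between the two outer parameters
in the ratio of the two distances.
Property (a) gives $d_G(x,y)\le\delta^{-1/4}\sup_t|G(x,t)-G(y,t)|$, whence the total boundedness.

Fix $t'$, and put $c=G(y,t')$ and $\Xi(x,t)=(G(x,t)-c)^2-|t-t'|^2$.
The supremum of $\Xi(x,\cdot)$ is attained in a ball about $t'$ which does not depend on $x$.
Take finite subsets $I_n\ni t'$ of this ball which become dense, and for $\ve>0$ let
\[ g_n(x)=\Big(\ve+\max_{t\in I_n}\Xi(x,t)\Big)^{1/2}. \]
The second $t$-derivatives of $\Xi$ are bounded.
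So at a point $t\in I_n$ attaining the maximum we have $\partial_t\Xi=o(1)$, uniformly in $x$.
That is, $(G-c)\partial_tG=t-t'+o(1)$, and hence
\[ (G-c)^2\alpha^2=\Xi+o(1)\le g_n^2\qquad\text{for large }n. \]
On the set where $t$ attains the maximum, $\nabla g_n=(G-c)\nabla_xG/g_n$ by locality.
Thus (b) shows that $g_n\in\cK$.
Let $n\to\infty$ and $\ve\to0$, and take the supremum over a countable dense set of $t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (P1), the $1$-Lipschitz functions on $X$ with mean zero have a finite $\sqrt\delta$-net in $L^1$.
Apply Lemma~\ref{lm:G} to each member of the net, and let $d_Y$ be the maximum of the resulting pseudometrics $d_G$.
Let $Y$ be the completion of the metric quotient of $(X,d_Y)$.
It is compact, and the quotient map $x\mapsto[x]$ is Borel. Let $\fm_Y$ be the image of $\fm$.

For $(x,s)$ distributed according to $\mu$, write $R(x,s)=(y,t)$, and let $\pi$ be the law of $(x,([y],t))$.
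Since $R$ preserves $\mu$, this is a coupling of $\fm$ and $\fm_Y\otimes\gamma$.
Assertion (ii) is \eqref{eq:coord}.
A function $H$ on $Y\times\R^k$, pulled back to $M$, corresponds under $\pi$ to $UH$.

Each $G$ induces a $1$-Lipschitz function on $Y\times\R^k$, by the definition of $d_G$.
So Lemma~\ref{lm:G} shows that every element of $\Lip_1(X)$ is within $C\sqrt\delta$ of $\Lip_1(Y\times\R^k)$.

Conversely, let $H\in\Lip_1(Y\times\R^k)$. Its pull-back is the infimum of the functions
\[ H(y_n,t_n)+\big(d_Y(x,y_n)^2+|t-t_n|^2\big)^{1/2} \]
over a countable dense set of points $(y_n,t_n)$ with $y_n\in X$.
By Lemma~\ref{lm:dG} we have $d_Y(\cdot,y_n)\in\cK$. Hence $H\in W^{1,2}(M)$, with
\[ |\nabla H|\le1+w,\qquad|DH|\le\Theta w. \]
By Proposition~\ref{pr:LP} and \eqref{eq:w}, there is $\tilde H\in\Lip_1(M)$ with $\|H-\tilde H\|_1\lesssim\sqrt\delta$.
Subtracting a constant from both, we may assume $\int\tilde H=0$.
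Propositions~\ref{pr:flow} and \ref{pr:T}(i), (iii) give $F\in\Lip_1(M)$ with
\[ \|UH-F\|_1+\|TH-F\|_1\lesssim\sqrt\delta. \]
By Proposition~\ref{pr:T}(ii), \eqref{eq:wb} and \eqref{eq:w}, we have $\|\nabla TH\|_2\lesssim1$ and
\[ \|D_0TH\|_1\lesssim\|DH\|_1+\|w_0\|_2\|\nabla H\|_2+\|\beta\|_1\lesssim\sqrt\delta. \]
Since $|\partial_sTH|\le|D_0TH|+\max_i(1-\ts_i')|\nabla TH|$,
Lemma~\ref{lm:rot} yields $\|\partial_sTH\|_1\lesssim\sqrt\delta$.
By the Gaussian $L^1$-Poincar\'e inequality, $TH$ is within $C\sqrt\delta$ of its average in $s$.
The same is then true of $F$. Therefore $f:=\int F(\cdot,s)\,d\gamma(s)\in\Lip_1(X)$
satisfies $\|UH-f\|_1\lesssim\sqrt\delta$.
\end{proof}

\section{Optimality and some remarks}\label{sc:opt}

\subsection{The exponent}

\begin{proof}[Proof of Theorem~\ref{th:opt}{\rm (i)}]
Let $X_b$ be $\R^2$ with the probability measure $\mu_b$ proportional to $\e^{-V}dt\,dy$, where
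\[ V(t,y)=\tfrac12(1+b^2)t^2+y^2+\tfrac12\sin(bt)\cos y. \]
We have $V_{tt}-1\ge b^2/2$, $V_{yy}-1\ge1/2$ and $|V_{ty}|\le b/2$, so $\Hess V\ge1$.
The measure $\mu_0$ is Gaussian with variances $1$ and $1/2$, and
\begin{equation}\label{eq:mub}
d\mu_b/d\mu_0=1-\tfrac b2t\cos y+O\big(b^2(1+t^2)\big).
\end{equation}
This density is bounded, and bounded below on $\{|t|\le1/b\}$.
By \eqref{eq:mub}, $\lambda_1\le1/\Var(t)=1+O(b^2)$.

Suppose that $\dobs(X_b,Y\times\Gamma^1)<\eta$ with $b^2\le\eta\le b$.
Realize $(t,y)$ and $(\omega,\tau)\in Y\times\R$ as random variables under a corresponding coupling.
Write $O^*$ for any quantity of size $O(\eta|\log b|^C)$, and $f\approx g$ if $\E|f-g|=O^*$.
We must show that $b=O^*$.
All functions below have Gaussian tails or are truncated at height $|\log b|$.
So an error of size $O^*$ in $L^1$ remains $O^*$ when multiplied by a polynomial in them.

\emph{Step 1.} Take $f\in\Lip_1(\R^2)$ with $f\approx\tau$,
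and decompose $f=c_0+c_1t+f^\perp$ orthogonally in $L^2(\mu_0)$.
The next eigenvalue for $\mu_0$ is $2$, so $c_1^2+2\|f^\perp\|^2\le1$. By \eqref{eq:mub},
\[ 1+O^*=\Var_{\mu_b}f=c_1^2+\|f^\perp\|^2+O(b^2+b\|f^\perp\|). \]
Hence $\|f^\perp\|^2$, $1-c_1^2$ and $c_0^2$ are $O^*$.
After possibly changing the sign of $\tau$, the function $A=f-t$ satisfies $\E A^2=O^*$.
Since $\E f^2=\E t^2+O^*$, also $\E[tA]=O^*$ and $\E[t\tau]=1+O^*$.

\emph{Step 2.} Take $G_1,G_2\in\Lip_1(Y\times\R)$, truncated at height $|\log b|$, with $G_1\approx t$ and $G_2\approx y$.
The nonnegative function $1-\partial_\tau G_1$ has mean $1-\E[\tau G_1]=O^*$.
So $G_1-\tau\approx$ a function of $\omega$.
For $0<\vartheta\le1$, each of $G_1\pm\vartheta G_2$ is $\approx$ a $(1+\vartheta^2)^{1/2}$-Lipschitz function,
uniformly in $\vartheta$, because $t\pm\vartheta y$ has this Lipschitz constant.
Let $\tau'$ be an independent copy of $\tau$,
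and put $r=|\tau-\tau'|$ and $\xi=|G_2(\omega,\tau)-G_2(\omega,\tau')|\le r$.
Comparing values at $\tau$ and $\tau'$, we obtain $\E(\xi-\vartheta r)_+=O^*/\vartheta$.
Integration over $\eta\le\vartheta\le1$ gives $\E[\xi^2/r]=O^*$, and then $\E\xi^2=O^*$.
Thus $g_0(\omega):=\int G_2(\omega,\cdot)\,d\gamma$ satisfies
\[ \E(g_0-y)^2=O^*,\qquad\E g_0^2=\E y^2+O^*. \]

\emph{Step 3.} Take $g,f_\pm\in\Lip_1(\R^2)$ with $g\approx g_0$ and $f_\pm\approx(\tau\pm g_0)/\sqrt2$.
Put $B=g-y$ and $C_\pm=\sqrt2f_\pm-(t\pm y)$. Then $\E B^2=O^*$, $\E[yB]=O^*$ and $C_\pm\approx A\pm B$.
Let $\E_0$ denote integration against $\mu_0$.
Since $b\sqrt\eta\le\eta$, we may interchange $\E$ and $\E_0$
in these relations and in the mean of any polynomial times $A$ or $B$.

The bounded functions $A_t$, $B_y$ and $(\partial_t\pm\partial_y)C_\pm$ are nonpositive.
Gaussian integration by parts shows that their sum has $\mu_0$-mean $3\E_0[tA+2yB]+O^*=O^*$.
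So each of them is $O^*$ in $L^1(\mu_0)$.
Test $B_y$ against $t$, test $(\partial_t+\partial_y)C_+-(\partial_t-\partial_y)C_-$ against $y$, and integrate by parts.
We get
\[ \E_0[tyB]=O^*,\qquad\E_0[(2y^2-1)A+tyB]=O^*. \]

\emph{Step 4.} By independence, $\E[\tau(g_0^2-\frac12)]=0$. Hence
$\E[(t+A)((y+B)^2-\frac12)]=O^*$.
The terms linear in $A,B$ are $O^*$ by Step~3, and so are those of higher order.
Thus $\E[t(y^2-\frac12)]=O^*$.
By \eqref{eq:mub}, this expectation equals $\frac18\e^{-1/4}b+O(b^2)$. Therefore $b=O^*$.
\end{proof}

\subsection{The box distance}

Recall that $\square(X,X')<\ve$ provides a coupling, and a set of measure at least $1-\ve$ for it,
on which the two distance functions differ by at most $\ve$ (\cite{Sh,Na}).
Our example is a cigar whose measure lies far out on the cylinder.
Typical geodesics take a shortcut through the cap, and so they distinguish the two directions of the axis.

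\begin{proof}[Proof of Theorem~\ref{th:opt}{\rm (ii)}]
For large $j$ let $L=j$, $R=j^2$ and $n=j^5$.
Take a smooth concave function $f$ with $f(r)=r$ on $[0,R-1]$ which is constant on $[R,\infty)$.
Let $X_j$ be $\R^{n+1}$ with the metric $dr^2+f(r)^2g_{\mathbb S^n}$ and the normalized weight $\e^{-V(r)}$, where
\[ V'=r-(R+L)(1-f'). \]
Note that $0\le f'\le1$ and $f\le\min\{r,R\}$. The radial and spherical eigenvalues of $\Ric_\infty$ satisfy
\begin{gather*}
-\frac{nf''}f+V''=1-f''\Big(\frac nf-R-L\Big)\ge1,\\
-\frac{f''}f+(n-1)\frac{1-(f')^2}{f^2}+\frac{V'f'}f\ge f'+(1-f')\frac{n-1-R(R+L)}{f^2}\ge1.
\end{gather*}
The function $s=r-R-L$ has density $\e^{-W}$ with $W'=s+f'(R+L-n/f)$.
This density is a multiple of $\e^{-s^2/2}$ for $s\ge-L$, and at most the same multiple for $s<-L$.
Hence the law of $s$ tends to $\gamma$, and $\lambda_1\le1/\Var(s)\to1$.

Let $\mathsf d_j(s,\bar s)$ be the distance between two points at heights $s,\bar s$
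whose spherical components are orthogonal. Let $|s|,|\bar s|\le2$.
Crossing the flat part of the cap shows $\mathsf d_j\le\sqrt2R+2L+6\le1.42R$.
A path inside $\{f\ge0.95R\}$ has length at least $1.49R$, so a minimal geodesic enters $\{f<0.95R\}$.
By Clairaut's relation, its spherical speed on the cylinder is then at most $0.96$.
It therefore leaves each endpoint towards the cap with radial speed at least $1/4$.
By the first variation formula, both partial derivatives of $\mathsf d_j$ are at least $1/4$ almost everywhere. Thus
\begin{equation}\label{eq:asym}
\mathsf d_j(s,\bar s)-\mathsf d_j(-s,-\bar s)\ge1\qquad\text{for }s,\bar s\in[1,2].
\end{equation}

Suppose that $\square(X_j,Y_j\times\Gamma^1)\to0$ along a subsequence, and take corresponding couplings.
By McShane's extension, the Gaussian coordinate $\tau$ is asymptotically equal in probability
to a $1$-Lipschitz function on $X_j$.
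By the Poincar\'e inequality on $\mathbb S^n$, that function is within $O(R/\sqrt n)=o(1)$ in $L^2$
of its spherical average $\varphi_j(s)$, where $\varphi_j$ is $1$-Lipschitz.
Any limit of the $\varphi_j$ is $1$-Lipschitz and preserves $\gamma$.
It gives equality in the Gaussian Poincar\'e inequality, so it is $\pm\mathrm{id}$.
Hence we may assume that $\tau-s\to0$ in probability.

Now take two independent samples of the coupling, and let $\hat d$ be their distance in $Y_j\times\R$.
Their spherical components make an angle $\pi/2+O(n^{-1/2})$ in probability.
It follows that $\hat d-\mathsf d_j(\tau,\bar\tau)\to0$ in probability.
In a product, $(\tau,\bar\tau,\hat d)$ and $(-\tau,-\bar\tau,\hat d)$ have the same law.
So $\hat d-\mathsf d_j(-\tau,-\bar\tau)\to0$ in probability as well, contrary to \eqref{eq:asym}.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}\label{rm:final}
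(a) Theorem~\ref{th:main} has a converse.
Let $X$ be $\RCD(1,\infty)$ with $\dobs(X,Y\times\Gamma^k)<\eta$, where $\eta$ is small.
Choose a unit vector $c$ such that $c\cdot t$ is orthogonal to $u_1,\dots,u_{k-1}$ under the coupling,
and $f\in\Lip_1(X)$ with $\|f-c\cdot t\|_1\le\eta$.
Both functions are bounded in $L^4$, so $\|f-c\cdot t\|_2\lesssim\eta^{1/3}$.
The component of $f$ orthogonal to $1,u_1,\dots,u_{k-1}$ then has norm at least $1-C\eta^{1/3}$,
and its Dirichlet integral is at most $1$. Hence $\lambda_k-1\lesssim\eta^{1/3}$.
For fixed $k$, therefore, $\lambda_k\to1$ along a sequence of $\RCD(1,\infty)$-spaces if and only if
their $\dobs$-distance to the class of products $Y\times\Gamma^k$ tends to zero.

(b) Our factor $Y$ is a compact mm-space defined by finitely many functions.
We do not know whether it can be chosen to satisfy $\RCD(1,\infty)$,
even if one only asks for an error tending to zero with $\delta$.

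(c) Theorem~\ref{th:opt}(i) determines the optimal exponent for $\dobs$, but leaves room for a logarithmic factor.
The exponent $1/4$ for $\dconc$ comes from Markov's inequality, and we do not claim that it is optimal.

(d) For general $K>0$, scaling gives the bound $C\sqrt{\delta/K}$ on $\dobs$,
with $\delta=\sum_{i\le k}(\lambda_i/K-1)$ and a Gaussian factor of variance $1/K$.
\end{remark}

{\small
\begin{thebibliography}{GKKO}

\bibitem[AGS1]{AGS1}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
Metric measure spaces with Riemannian Ricci curvature bounded from below.
Duke Math.\ J.\ {\bf 163} (2014), 1405--1490.

\bibitem[AGS2]{AGS2}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds.
Ann.\ Probab.\ {\bf 43} (2015), 339--404.

\bibitem[AT]{AT}
L.~Ambrosio and D.~Trevisan,
Well-posedness of Lagrangian flows and continuity equations in metric measure spaces.
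Anal.\ PDE {\bf 7} (2014), 1179--1234.

\bibitem[BGL]{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux,
Analysis and geometry of Markov diffusion operators. Springer, Cham, 2014.

\bibitem[BF]{BF}
J.~Bertrand and M.~Fathi,
Stability of eigenvalues and observable diameter in $\RCD(1,\infty)$ spaces.
J.\ Geom.\ Anal.\ {\bf 32} (2022). {\sf arXiv:2107.05324}

\bibitem[BS]{BS}
H.~Brezis and G.~Stampacchia,
Sur la r\'egularit\'e de la solution d'in\'equations elliptiques.
Bull.\ Soc.\ Math.\ France {\bf 96} (1968), 153--180.

\bibitem[CZ]{CZ}
X.~Cheng and D.~Zhou,
Eigenvalues of the drifted Laplacian on complete metric measure spaces.
Commun.\ Contemp.\ Math.\ {\bf 19} (2017), 1650001.

\bibitem[CF]{CF}
T.~A.~Courtade and M.~Fathi,
Stability of the Bakry--\'Emery theorem on $\R^n$.
J.\ Funct.\ Anal.\ {\bf 279} (2020). {\sf arXiv:1807.09845}

\bibitem[DEP]{DEP}
L.~De~Pascale, L.~C.~Evans and A.~Pratelli,
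Integral estimates for transport densities.
Bull.\ London Math.\ Soc.\ {\bf 36} (2004), 383--395.

\bibitem[DF]{DF}
G.~De~Philippis and A.~Figalli,
Rigidity and stability of Caffarelli's log-concave perturbation theorem.
Nonlinear Anal.\ {\bf 154} (2017), 59--70.

\bibitem[FGS]{FGS}
M.~Fathi, I.~Gentil and J.~Serres,
Stability estimates for the sharp spectral gap bound under a curvature-dimension condition.
Ann.\ Inst.\ Fourier (2024). {\sf arXiv:2202.03769}

\bibitem[FV]{FV}
M.~Fathi and I.~Y.~Violo,
Quantitative stability in distribution for the Sobolev inequality under curvature dimension condition.
Preprint (2026). {\sf arXiv:2607.05304}

\bibitem[Gi]{Gi}
N.~Gigli,
Nonsmooth differential geometry -- An approach tailored for spaces with Ricci curvature bounded from below.
Mem.\ Amer.\ Math.\ Soc.\ {\bf 251} (2018).

\bibitem[GKKO]{GKKO}
N.~Gigli, C.~Ketterer, K.~Kuwada and S.~Ohta,
Rigidity for the spectral gap on $\RCD(K,\infty)$-spaces.
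Amer.\ J.\ Math.\ {\bf 142} (2020). {\sf arXiv:1709.04017}

\bibitem[GMS]{GMS}
N.~Gigli, A.~Mondino and G.~Savar\'e,
Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows.
Proc.\ Lond.\ Math.\ Soc.\ {\bf 111} (2015), 1071--1129.

\bibitem[Gr]{Gr}
M.~Gromov,
Metric structures for Riemannian and non-Riemannian spaces. Birkh\"auser, Boston, 1999.

\bibitem[KHJ]{KHJ}
S.~P.~Karimireddy, L.~He and M.~Jaggi,
Learning from history for Byzantine robust optimization.
Proceedings of the 38th International Conference on Machine Learning, 2021.

\bibitem[Mo]{Mo}
J.~J.~Moreau,
Evolution problem associated with a moving convex set in a Hilbert space.
J.\ Differential Equations {\bf 26} (1977), 347--374.

\bibitem[Na]{Na}
H.~Nakajima,
Box distance and observable distance via optimal transport. {\sf arXiv:2204.04893}

\bibitem[Pi]{Pi}
G.~Pisier,
Probabilistic methods in the geometry of Banach spaces.
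Lecture Notes in Math.\ {\bf 1206}, 167--241, Springer, Berlin, 1986.

\bibitem[Sa]{Sa}
G.~Savar\'e,
Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow
in $\RCD(K,\infty)$ metric measure spaces.
Discrete Contin.\ Dyn.\ Syst.\ {\bf 34} (2014), 1641--1661.

\bibitem[Sh]{Sh}
T.~Shioya,
Metric measure geometry. EMS Publishing House, Z\"urich, 2016.

\end{thebibliography}
}
\end{document}
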